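\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[Theorem]{Example}

\newcommand\defn[1]{{\bf #1}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A converse to the odd degree theorem]{A converse to the odd degree theorem for rectangular matrices over $\RR$, $\CC$ and $\HH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider real vector spaces of $m\times n$ matrices over $\FF=\RR,\CC$ or $\HH$ in which every nonzero matrix has rank greater than $r$. A general space of dimension $(\dim_\RR\FF)(m-r)(n-r)$ has this property. No larger one does when the determinantal variety has odd degree.

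We show that larger ones exist whenever the degree is even: for all $m,n,r$ over $\CC$ and $\HH$, and for $m\equiv n \bmod 2$ over $\RR$. They are general representations of a circle, whose weights are read off from a formula for the $2$-adic valuation of the degree.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{The odd degree theorem}

Fix integers $1\le r<m\le n$. Let $X\subseteq V:=\CC^{m\times n}$ be the cone of matrices of rank at most $r$. It has codimension $(m-r)(n-r)$, and by the Giambelli--Thom--Porteous formula \cite[\S 14.4]{Fulton} its degree is
\begin{equation}\label{eq:degree}
 d(m,n,r)=\frac{H(r)\,H(m-r)\,H(n-r)\,H(m+n-r)}{H(m)\,H(n)\,H(m+n-2r)},
 \qquad H(x):=\prod_{0\le i<x} i!.
\end{equation}
This is also the number of plane partitions in an $r\times(m-r)\times(n-r)$ box.

Let $\FF$ be $\RR$, $\CC$ or $\HH$, and $e:=\dim_\RR\FF$. Call a \emph{real} linear subspace of $\FF^{m\times n}$ \defn{$r$-avoiding} if all its nonzero elements have rank greater than $r$. The next statement is standard, and we recall its proof in \S\ref{ssec:proof}.

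\begin{Theorem*}
A general real subspace of $\FF^{m\times n}$ of dimension $e(m-r)(n-r)$ is $r$-avoiding. If $d(m,n,r)$ is odd, no subspace of larger dimension is.
\end{Theorem*}

This use of odd degrees was developed by Falikman, Friedland and Loewy \cite{FFL} and by Friedland and Libgober \cite{FL}. Friedland and Krattenthaler \cite{FK} gave recursions for the parity of $d(m,n,r)$, and so found the largest dimension over $\RR$ in the odd cases. That leaves the question of whether the general dimension can be exceeded in the even cases.

Much is known at the extreme values of $r$. Spaces of invertible matrices over all three fields are treated by Adams, Lax and Phillips \cite{ALP}. For $r=1$ or $r=m-1$ over $\RR$ one is asking for nonsingular bilinear maps, many of which were built by Milgram \cite{Milgram} and Lam \cite{Lam}. Among the examples in between is Xu's $5$-dimensional $2$-avoiding subspace of $\RR^{4\times4}$ \cite{Xu}.

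\subsection{The converse}

\begin{Theorem}\label{thm:main}
Let $\FF=\CC$ or $\HH$, or let $\FF=\RR$ and $m\equiv n\bmod 2$. Then $\FF^{m\times n}$ has an $r$-avoiding subspace of dimension $e(m-r)(n-r)+1$ if and only if $d(m,n,r)$ is even.
\end{Theorem}

We do not settle the case of $\FF=\RR$ with $m+n$ odd. The circle action we use has no zero weight space there, and the construction needs one.

A real linear map is injective on the matrices of rank at most $s$ exactly when its kernel is $2s$-avoiding. Hence:

\begin{Corollary}
With $\FF,m,n$ as in theorem \ref{thm:main}, let $2\le 2s<m$. The least number of real linear measurements that determine every matrix in $\FF^{m\times n}$ of rank at most $s$ is $2es(m+n-2s)$ if $d(m,n,2s)$ is odd, and is smaller otherwise.
\end{Corollary}

For square real matrices this count is the bound $4ns-4s^2$ of Eldar, Needell and Plan \cite{ENP}. Xu \cite{Xu} showed it to be sharp for $n=2^k+s$ and $n=2s+1$, and not sharp for $(n,s)=(4,1)$.

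\subsection{The critical weight, and the construction}\label{ssec:construction}

Put
$$ \delta:=\frac{n-m}{2},\qquad \sigma:=\frac{m+n}{2}-r,\qquad \nu:=\frac{m+n}{2}, $$
so that $0\le\delta<\sigma<\nu$. Write $\|x\|_L$ for the distance from $x$ to $L\ZZ$.

\begin{Proposition}\label{prop:valuation}
For $L=2,4,8,\ldots$, let $N_L$ be the distance from $\|\sigma\|_L$ to the closed interval with endpoints $\|\delta\|_L$ and $\|\nu\|_L$. The $2$-adic valuation of $d(m,n,r)$ is $\sum_L N_L$. If it is positive, then the largest $L$ with $N_L>0$ satisfies
\begin{equation}\label{eq:level}
 \|\sigma\|_L>\max\big(\|\delta\|_L,\|\nu\|_L\big).
\end{equation}
\end{Proposition}

For this $L$, define the \defn{critical weight} $j_0$ to be the odd multiple of $L/2$ nearest to $\sigma$.

Number the antidiagonals of a matrix consecutively, giving a central one the number $0$, and let the unit circle act with weight $j$ on the $j$th. One can make an $r$-avoiding space of the general dimension by imposing $r$ general conditions on each antidiagonal (or setting it to zero, if it is shorter than $r$). This goes back to Roth \cite{Roth}; see also \cite{CMW,FS}. We change it in two places. We \emph{drop one complex condition} in weight $j_0$, and \emph{add one real condition} in weight $0$.

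The new space is one dimension larger, so it should meet the matrices of rank at most $r$ in finitely many lines. But it is circle-invariant, and no such line is. The work lies in ruling out larger intersections among matrices with many zero antidiagonals.

\begin{example}
Take $4\times12$ real matrices and $r=2$. Then $d=1716$ and $(\delta,\sigma,\nu)=(4,6,8)$. Only $N_4=2$ is nonzero, so $j_0=6$. Use a basis in which antidiagonal $-j$ is the conjugate of antidiagonal $j$. The numbers below are real dimensions in weight $0$ and complex dimensions elsewhere.
$$
\begin{array}{r|cccccccc}
 \text{weight} & 0&1&2&3&4&5&6&7\\ \hline
 \text{length} & 4&4&4&4&4&3&2&1\\
 \text{conditions} & 3&2&2&2&2&2&1&1
\end{array}
$$
The result is a $2$-avoiding space of dimension $1+2(2+2+2+2+1+1)=21$, against the general $20$.
\end{example}

\subsection{Outline of the paper}

In \S\ref{ssec:weights} we fix notation and bound the dimension of $X$ along any set of antidiagonals. In \S\ref{ssec:valuation} and \S\ref{ssec:critical} we prove proposition \ref{prop:valuation} and extract the one property of $j_0$ that we need. In \S\ref{sec:tight} we study the subvarieties attaining the dimension bound. The main point, in \S\ref{ssec:gap}, is that a gap at weight $0$ confines all their weights to one residue class. We put the pieces together in \S\ref{ssec:proof}.

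\section{Weights, and the parity of the degree}

\subsection{Weights}\label{ssec:weights}

A \defn{cell} is a position $(x,y)$ with $1\le x\le m$ and $1\le y\le n$, and $E_{xy}$ is the corresponding matrix unit. A \defn{line} will from now on mean a row or a column. The \defn{weight} of $(x,y)$ is $x+y-\lfloor\nu\rfloor-1$. Let $V_j$ be the span of the matrix units of weight $j$. Write $F=\sum F_j$ with $F_j\in V_j$, and let $z\in\CC^\times$ act by $z\cdot F:=\sum z^jF_j$. This action scales rows and columns, so it preserves rank.

Let $\ell_j:=\dim V_j$. Then
\begin{equation}\label{eq:lengths}
 \ell_0=m,\qquad |\ell_j-\ell_{-j}|\le 1,
\end{equation}
and $\ell_j=\ell_{-j}$ if $m+n$ is even. For a set $S$ of weights, put
$$ c_j:=\min(r,\ell_j),\qquad c(S):=\sum_{j\in S}c_j,\qquad V_S:=\bigoplus_{j\in S}V_j. $$
For $1\le t\le m$ there are $m+n-2t+1$ weights with $\ell_j\ge t$. So $\sum_j c_j=r(m+n-r)$.

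\begin{Lemma}\label{lem:extreme}
If $j$ is the largest or the smallest weight with $F_j\neq0$, then $F_j$ has at most $\rank F$ nonzero entries. Moreover $\dim(X\cap V_S)\le c(S)$ for every $S$.
\end{Lemma}

\begin{proof}
The matrix $F_j$ is the limit of $z^{-j}(z\cdot F)$ as $z\to\infty$ or $z\to0$, and its rank is its number of nonzero entries. This gives the first claim.

Choose linear maps $\pi_j:V_j\to\CC^{c_j}$ with all maximal minors nonzero. A nonzero element of $\ker\pi_j$ has more than $c_j$ nonzero entries. Hence
\begin{equation}\label{eq:pi}
 \pi_j(F_j)\ne0\quad\text{if $F\in X$ and $j$ is the largest or smallest weight with $F_j\neq0$.}
\end{equation}
So $c(S)$ linear forms cut the cone $X\cap V_S$ down to the origin.
\end{proof}

\subsection{The $2$-adic valuation}\label{ssec:valuation}

\begin{proof}[Proof of proposition \ref{prop:valuation}]
Formula \eqref{eq:degree} can be written
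$$ d(m,n,r)=\frac{H(\sigma+\delta)H(\sigma-\delta)\cdot H(\nu+\sigma)H(\nu-\sigma)}
 {H(\sigma+\sigma)H(\sigma-\sigma)\cdot H(\nu+\delta)H(\nu-\delta)}. $$
By Legendre's formula, the valuation of $H(x)$ is the sum over $L=2,4,8,\ldots$ of
$$ \sum_{0\le i<x}\Big\lfloor \frac iL\Big\rfloor=\frac{x^2-Lx+\beta(x)}{2L},
 \qquad \beta(x):=\|x\|\,(L-\|x\|), $$
where $\|\cdot\|=\|\cdot\|_L$. The terms $x^2-Lx$ cancel between numerator and denominator. For the rest, use
$$ \beta(x+y)+\beta(x-y)=2L\max(\|x\|,\|y\|)-2\|x\|^2-2\|y\|^2. $$
(Both sides are even and $L$-periodic in each variable, and they agree for $0\le y\le x\le L/2$.) The squares cancel again, and $L$ contributes
$$ \max(\|\sigma\|,\|\delta\|)+\max(\|\nu\|,\|\sigma\|)-\|\sigma\|-\max(\|\nu\|,\|\delta\|)=N_L. $$
This vanishes for $L\ge2\nu$, as $\delta<\sigma<\nu$.

Let $L$ be largest with $N_L>0$. Then $\|\sigma\|_{2L}$ lies between $\|\delta\|_{2L}$ and $\|\nu\|_{2L}$. Since $\|x\|_L=\min(\|x\|_{2L},\,L-\|x\|_{2L})$ is a concave function of $\|x\|_{2L}$, we get $\|\sigma\|_L\ge\min(\|\delta\|_L,\|\nu\|_L)$. Together with $N_L>0$ this gives \eqref{eq:level}.
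\end{proof}

Doubling $m,n,r$ turns $(N_2,N_4,\ldots)$ into $(0,2N_2,2N_4,\ldots)$. So
\begin{equation}\label{eq:double}
 d(2m,2n,2r)\equiv d(m,n,r)\bmod 2.
\end{equation}

\subsection{What the critical weight is for}\label{ssec:critical}

Assume $d(m,n,r)$ is even, with $L$ and $j_0$ as in \S\ref{ssec:construction}, and write $\|\cdot\|=\|\cdot\|_L$. We have $\|x-j_0\|=L/2-\|x\|$ for all $x$. So \eqref{eq:level} says
\begin{equation}\label{eq:critical}
 |\sigma-j_0|<\min\big(\|\nu-j_0\|,\ \|j_0-\delta\|\big).
\end{equation}
In particular $j_0$ is closer to $\sigma$ than to $\delta$ or $\nu$, whence $\delta<j_0<\nu$.

\begin{Proposition}\label{prop:critical}
Let $S$ consist of odd multiples of $L/2$ in $[-j_0,j_0]$. No $F\in X\cap V_S$ has both $c_{j_0}$ nonzero entries of weight $j_0$ and $c_{-j_0}$ nonzero entries of weight $-j_0$.
\end{Proposition}

\begin{proof}
The cells of weight $j_0$ occupy the last $\lceil\nu\rceil-j_0$ rows, and those of weight $-j_0$ occupy the first $\lfloor\nu\rfloor-j_0$ rows. For $\rho\in\ZZ/L$, let $\ell^\pm_\rho$ count the cells of weight $\pm j_0$ whose row is $\rho$ modulo $L$. Put $\ell:=\nu-j_0$ and $\tau:=\frac12\sum_\rho|\ell_\rho^+-\ell_\rho^-|$, so that
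$$ \sum_\rho\min(\ell^+_\rho,\ell^-_\rho)=\ell-\tau,\qquad \sum_\rho\max(\ell^+_\rho,\ell^-_\rho)=\ell+\tau. $$

To compute $\tau$, give each row unit length and wrap the two intervals of rows around a circle of circumference $L$. Their lengths are $\ell\pm\eta$ with $\eta\in\{0,\frac12\}$. Their midpoints differ by $m-\ell=j_0-\delta$, and $\eta\le\|j_0-\delta\|\le L/2$. Remove $\lfloor\ell/L\rfloor$ whole turns from each, and replace both arcs by their complements if necessary. This changes neither $\tau$ nor the distance between the midpoints, and leaves arcs of lengths $\|\ell\|\pm\eta$. These overlap in length $\max(0,\|\ell\|-\|j_0-\delta\|)$. So $\tau=\min(\|\ell\|,\|j_0-\delta\|)$, and \eqref{eq:critical} reads
$$ |\ell-r|<\tau. $$

Now suppose $F$ exists. Its nonzero entries have $x+y$ constant modulo $L$. So $F$ is a direct sum of blocks, one for each residue class $\rho$ of rows, whose ranks $r_\rho$ sum to at most $r$. Lemma \ref{lem:extreme}, applied to each block, gives
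$$ \sum_\rho\min(r_\rho,\ell_\rho^\pm)\ \ge\ \min(r,\ell_{\pm j_0}) $$
for both signs. By \eqref{eq:lengths}, the numbers $\ell_{\pm j_0}$ are both $\ge r$ or both $\le r$. In the first case $\sum r_\rho=r$ and $r_\rho\le\ell^\pm_\rho$ for all $\rho$, so $r\le\ell-\tau$. In the second case $r_\rho\ge\ell_\rho^\pm$ for all $\rho$, so $r\ge\ell+\tau$. Both contradict $|\ell-r|<\tau$.
\end{proof}

\section{Tight varieties}\label{sec:tight}

Call an irreducible closed subvariety $Z\subseteq X\cap V_S$ \defn{$S$-tight} if $\dim Z=c(S)$. By lemma \ref{lem:extreme} it is then a component of $X\cap V_S$, so it is stable under scaling rows and columns. The \defn{cells of $Z$} are those whose coordinate does not vanish identically on $Z$. A weight $j$ is \defn{crowded} for $Z$ if $Z$ has more than $c_j$ cells of weight $j$. This forces $\ell_j>r$.

\subsection{Restricting to a window}

A \defn{window} in $S$ is a nonempty intersection of $S$ with an interval.

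\begin{Lemma}\label{lem:window}
Let $Z$ be $S$-tight and $J$ a window in $S$.
\begin{enumerate}
\item The cells of $Z\cap V_J$ are the cells of $Z$ with weight in $J$.
\item Every component of $Z\cap V_J$ is $J$-tight. If $c(J)\ge2$, any two components are joined by a chain of components in which consecutive ones meet in codimension one.
\item $Z$ has at least $c_j$ cells of each weight $j\in S$, and exactly $c_j$ if $j$ is $\min S$ or $\max S$. If no weight is crowded, $Z$ is a coordinate subspace.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $(x,y)$ is a cell of $Z$, scaling all other rows and columns to $0$ shows that $E_{xy}\in Z$.

(2) By \eqref{eq:pi}, the set $Z\cap V_J$ is cut out of $Z$ by the $c(S)-c(J)$ linear equations $\pi_j(F_j)=0$, $j\in S\setminus J$. So its components have dimension at least $c(J)$, and lemma \ref{lem:extreme} gives equality.

An irreducible projective variety meets any linear space of codimension less than its dimension in a connected set \cite[theorem 2.1]{FultonLaz}. Thus $c(J)-2$ general hyperplanes cut $\mathbb P(Z\cap V_J)$ in a connected curve. Each component contributes to this curve, and two components meeting in codimension at least two contribute disjoint pieces. The chains therefore exist.

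(3) Apply (2) to $J=\{j\}$ for the lower bound, and lemma \ref{lem:extreme} for the upper bound. If no weight is crowded, $Z$ lies in a coordinate subspace of its own dimension.
\end{proof}

Give $X$ the scheme structure defined by the minors of size $r+1$. At a matrix $F$ of rank $r$, its tangent space is
\begin{equation}\label{eq:tangent}
 T_FX=\{E\ :\ \xi^TEw=0\text{ whenever }\xi^TF=0\text{ and }Fw=0\}.
\end{equation}
The next lemma uses the antidiagonal degeneration of $X$ \cite{Sturmfels,KM}, though not the fact that the minors form a Gr\"obner basis.

\begin{Lemma}\label{lem:reduced}
If $Y$ is $J$-tight and $F\in Y$ is general, then $\dim(T_FX\cap V_J)=c(J)$.
\end{Lemma}

\begin{proof}
We must show that $Y$ has multiplicity $\mu=1$ in the scheme $X\cap V_J$. Choose a term order selecting the antidiagonal term of every minor. Any $r+1$ cells of equal weight form the antidiagonal of a minor. So the initial ideal of $X\cap V_J$ contains their product, as well as every coordinate of weight outside $J$. These squarefree monomials define a reduced scheme of dimension $c(J)$.

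Hence the $c(J)$-dimensional cycle of the initial scheme has all its multiplicities at most $1$. This cycle is the specialization of the $c(J)$-dimensional cycle of $X\cap V_J$. So it is at least $\mu$ times the specialization of $[Y]$, which is effective and nonzero.
\end{proof}

\subsection{Covers and essential lines}\label{ssec:covers}

Call a set $J$ of weights \defn{long} if $|J|\ge2$ and $c_j=r$ for all $j\in J$. By K\"onig's theorem, a coordinate subspace consists of matrices of rank at most $t$ exactly when its cells can be covered by at most $t$ lines.

\begin{Lemma}\label{lem:cover}
Let $J$ be long and $Y$ a $J$-tight coordinate subspace. There is exactly one set of at most $r$ lines covering the cells of $Y$. Each of these lines contains a cell of $Y$ of each weight in $J$, and no cell of $Y$ is on two of them. The cells of $Y$ of any two weights in $J$ determine $Y$.
\end{Lemma}

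\begin{proof}
A cover exists by K\"onig's theorem. A line contains at most one cell of each weight, and $Y$ has at least $r$ cells of each weight in $J$. So every cover has $r$ lines and has the two stated properties. In particular it determines $Y$.

Regard the cells of $Y$ of two weights $j\ne j'$ as the edges of a bipartite graph whose vertices are the lines. This graph is a union of two matchings. It has no cycle, since the sum of the row and column indices on a cycle of length $2t$ would be computed both by $t$ cells of weight $j$ and by $t$ cells of weight $j'$. So its components are paths. A vertex in the cover has degree two, and each edge has exactly one end in the cover. Hence the cover consists of the second, fourth, \ldots\ vertices of each path.
\end{proof}

If $J$ is long and $Y$ is $J$-tight, a general $F\in Y$ has rank exactly $r$, by lemmas \ref{lem:extreme} and \ref{lem:window}(3). A line is \defn{essential} for a matrix if deleting it lowers the rank. For a row $x$ this says that $\xi_x=0$ whenever $\xi^TF=0$, and similarly for columns. Call a line essential for $Y$ if it is essential for general $F\in Y$. Deleting it from any element of $Y$ then leaves rank at most $r-1$.

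\begin{Lemma}\label{lem:essential}
Let $J$ be long and $Y$ be $J$-tight, with essential rows $P$ and essential columns $Q$. Deleting $P$ and $Q$ from any element of $Y$ leaves rank at most $r-|P|-|Q|$.
\end{Lemma}

\begin{proof}
First we show that no cell $(x,y)\in P\times Q$ has its weight $j$ in $J$. Suppose one does, and take a window $\{j,j'\}$ of size two in $J$. By lemma \ref{lem:window}, a component of $Y\cap V_{\{j,j'\}}$ is a tight coordinate subspace. Deleting row $x$ from it leaves rank at most $r-1$, so $x$ belongs to a cover by at most $r$ lines. The same holds for $y$. By lemma \ref{lem:cover} the two covers coincide. The cell of weight $j$ in row $x$, namely $(x,y)$, is then a cell of this subspace on two lines of the cover. That is impossible.

Now let $F\in Y$ be general, and write $\flat$ for deletion of the rows $P$. Then $F^\flat$ has the same left kernel as $F$, and rank $r-|P|$. It suffices to show that every $y\in Q$ is essential for $F^\flat$.

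Column $y$ of $F$ has a nonzero entry, in some row $x$, and $x\notin P$ by the first paragraph. Since $y$ is essential, $Y+\CC E_{xy}\subseteq X\cap V_J$. As $Y$ is a component of the latter, $F+E_{xy}\in Y$. So $(F+E_{xy})^\flat$ has rank at most $r-|P|$.

If $y$ were not essential for $F^\flat$, the other columns of $F^\flat$ would have rank $r-|P|$. Their span would contain column $y$ of both $F^\flat$ and $(F+E_{xy})^\flat$, hence the $x$th unit vector. Then the left kernel of $F^\flat$ would vanish at $x$, giving $x\in P$.
\end{proof}

\subsection{Splitting off the outer weights}

\begin{Proposition}\label{prop:split}
Let $J\subseteq(-k,k)$ be long. Suppose some $z\in\CC^\times$ has $z^j=-1$ for all $j\in J$, but $z^{k}\ne-1$. Then every $(J\cup\{\pm k\})$-tight variety $Z$ has the form $Y+W$. Here $Y$ is $J$-tight, and $W\subseteq V_{\{\pm k\}}$ is a coordinate subspace whose cells lie on essential lines of $Y$.
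\end{Proposition}

\begin{proof}
Let $W$ be spanned by the matrix units at the cells of $Z$ of weight $\pm k$, and let $Y$ be a component of $Z\cap V_J$. By lemma \ref{lem:window}, $Y$ is $J$-tight and $\dim Z=c(J)+\dim W$.

Let $F\in Y$ be general. Since $z\cdot F=-F$ and $X$ is a cone, $T_FX$ is stable under $z$. Now $z$ acts as $-1$ on $V_J$, and has no eigenvalue $-1$ on $W$. So the tangent space at $F$ to the scheme $X':=X\cap(V_J\oplus W)$ is
$$ (T_FX\cap V_J)\oplus(T_FX\cap W). $$
Its dimension is at least $\dim Z$, because $F\in Z\subseteq X'$. The first summand has dimension $c(J)$ by lemma \ref{lem:reduced}. It follows that $W\subseteq T_FX$, and that $X'$ is smooth at $F$ of dimension $\dim Z$.

By \eqref{eq:tangent}, $E_{xy}\in T_FX$ means that row $x$ or column $y$ is essential. So the cells of $W$ lie on essential lines, and lemma \ref{lem:essential} gives $Y+W\subseteq X'$. Thus $Z$ and $Y+W$ are irreducible closed subvarieties of $X'$, both of dimension $\dim Z$, through the smooth point $F$. They must be equal.
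\end{proof}

\subsection{A gap at weight zero}\label{ssec:gap}

\begin{Theorem}\label{thm:gap}
Let $S=-S$ be a nonempty finite set of weights with $0\notin S$, and let $Z$ be $S$-tight. Suppose that for each $j\in S$ with $|j|<\max S$, at least one of $\pm j$ is crowded. Then every element of $S$ is an odd multiple of its least positive element.
\end{Theorem}

\begin{proof}
By \eqref{eq:lengths}, the hypothesis gives $c_j=r$ for all $j\in S$ with $|j|<\max S$.

Let $j_1$ be the least positive element of $S$. Suppose the claim fails, and let $k$ be the least positive element of $S$ that is not an odd multiple of $j_1$. Put $J:=S\cap(-k,k)$ and $J^+:=J\cup\{\pm k\}$. Then $J$ contains $\pm j_1$ and is long. Proposition \ref{prop:split}, with $z=\exp(\pi i/j_1)$, writes each component of $Z\cap V_{J^+}$ as $Y+W$.

If $k=\max S$, then $Z$ itself is $Y+W$. The two extreme weights $\pm\max J$ are not crowded for $Y$, by lemma \ref{lem:window}(3). So they are not crowded for $Z$, against the hypothesis.

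Otherwise $J^+$ is long. The $r$ cells of $W$ of weight $k$ then lie on $r$ distinct essential lines of $Y$. By lemma \ref{lem:essential} there are no other essential lines, and all cells of $Y+W$ lie on these $r$. So no weight is crowded for $Y+W$, and it is a coordinate subspace.

Two such subspaces meeting in codimension one would have the same cells in all weights but one, and would be equal by lemma \ref{lem:cover}. By lemma \ref{lem:window}(2), $Z\cap V_{J^+}$ therefore has only one component. By lemma \ref{lem:window}(1), neither of $\pm j_1$ is crowded for $Z$. This again contradicts the hypothesis.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}\label{ssec:proof}

We first realize the three spaces of matrices as real subspaces $U\subseteq V$ stable under the unit circle.
\begin{itemize}
\item For $\CC$, take $U=V$, and put $\eps:=2$.
\item For $\RR$, with $m+n$ even, let $U$ be defined by $F_{x,y}=\overline{F_{m+1-x,\,n+1-y}}$, and put $\eps:=1$.
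\item For $\HH$, replace $(m,n,r)$ by $(2m,2n,2r)$, which by \eqref{eq:double} preserves the parity of $d$. Let $U$ be defined by $F_{x,y}=s_xs'_y\,\overline{F_{m+1-x,\,n+1-y}}$, where $s_x$ and $s'_y$ are $1$ on the first half of their ranges and $-1$ on the second. Put $\eps:=1$.
\end{itemize}
In the last two cases $U$ is the real form of $V=\CC^m\otimes\CC^n$ fixed by a tensor product of two conjugate-linear maps, with squares both $1$ or both $-1$. After a change of bases, it consists of the real matrices or of the usual complex forms of quaternionic matrices. (Passing to the complex form doubles the rank.) In all three cases, the question is whether a subspace of $U$ of dimension $\eps(m-r)(n-r)+1$ can meet $X$ only in $0$.

\subsubsection*{Odd degree}
The set $U\cap X$ is the real locus of a conjugation-stable cone in $U\otimes\CC$ of codimension $\eps(m-r)(n-r)$. This cone is $X$, of degree $d$, or $X\times\overline X$, of degree $d^2$. A general real subspace of dimension $\eps(m-r)(n-r)$ meets it only in $0$. If $d$ is odd, a general real subspace of one more dimension meets its projectivization in an odd number of complex points, so in a real point. By compactness every real subspace of that dimension does.

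\subsubsection*{Even degree}
Let $j_0$ be the critical weight. For $j>0$, define the complex vector
$$ u_j(F):=\begin{cases} F_j & \text{if }\eps=1,\\ (F_j,\overline{F_{-j}}) & \text{if }\eps=2.\end{cases} $$
On $U$, it vanishes exactly when $F_j$ and $F_{-j}$ both do, and $u_j(z\cdot F)=z^ju_j(F)$ for $|z|=1$. Put $b_j:=\frac\eps2(c_j+c_{-j})$; note that $b_{j_0}\ge1$, as $0<j_0<\nu$. Let $K\subseteq U$ be defined by
\begin{itemize}
\item $b_j$ general complex linear forms in $u_j(F)$, for each $j>0$ other than $j_0$,
\item $b_{j_0}-1$ general complex linear forms in $u_{j_0}(F)$, and
\item $\eps r+1$ general real linear forms in $F_0$.
\end{itemize}
These are $\eps\sum_jc_j-1=\eps r(m+n-r)-1$ real equations, so $\dim K\ge\eps(m-r)(n-r)+1$. The space $K$ is stable under the circle. We claim that $K\cap X=0$.

For a nonempty set $S=-S$ of weights, let $X_S$ be the semialgebraic set of $F\in U\cap X$ such that
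\begin{enumerate}
\item[(a)] $S$ is the set of $j$ with $F_j\ne0$ or $F_{-j}\ne0$, and
\item[(b)] for each positive $j\in S$ other than $j_0$, $F$ has more than $c_j+c_{-j}$ nonzero entries of weight $\pm j$.
\end{enumerate}
General forms have nonzero maximal minors, so each nonzero $F\in K\cap X$ lies in some $X_S$. Only finitely many $X_S$ are nonempty. The real dimension of $X_S$ is at most $\eps$ times the complex dimension of its Zariski closure in $V$. So lemma \ref{lem:extreme} gives
\begin{equation}\label{eq:upper}
 \dim X_S\le\eps\,c(S).
\end{equation}

For fixed $F\in X_S$, the requirement $F\in K$ imposes exactly
$$ N(S):=\eps\,c(S)-2\,[j_0\in S]+[0\in S] $$
independent real linear conditions on the choice of forms, where a bracket is $1$ if its statement holds and $0$ otherwise. Counting dimensions in the set of pairs (matrix, forms) shows that, for general forms, $K\cap X_S$ is empty or has dimension at most $\dim X_S-N(S)$.

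Suppose $K\cap X_S$ is nonempty. By \eqref{eq:upper}, $S\ne\{0\}$. By (b) and lemma \ref{lem:extreme}, $\max S=j_0$. So $u_{j_0}$ is nowhere zero on $K\cap X_S$, and the orbits there of the circle together with real scaling are two-dimensional. Hence
$$ \dim X_S\ \ge\ N(S)+2\ =\ \eps\,c(S)+[0\in S]. $$
Comparing with \eqref{eq:upper}, we find that $0\notin S$, and that the Zariski closure of $X_S$ has an $S$-tight component $Z$.

This $Z$ contains points of $X_S$, so by (b) it satisfies the hypothesis of theorem \ref{thm:gap}. All elements of $S$ therefore have the same $2$-adic valuation as $j_0$; that is, they are odd multiples of $L/2$. By lemma \ref{lem:window}(3), a general element of $Z$ has $c_{j_0}$ nonzero entries of weight $j_0$ and $c_{-j_0}$ of weight $-j_0$. This contradicts proposition \ref{prop:critical}. So $K\cap X=0$. \qed

\end{document}
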